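\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\R^{2\times2}_{\rm sym}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bII}{\overline{\II}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\pl}{\partial}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
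\newcommand{\Sw}{\mathcal{S}_w}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{Wide and critical frustrated ribbons:\\ limit energies from three-dimensional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study non-Euclidean ribbons whose thickness $t$ and width $w$ tend to zero together, with $t\ll w$.
Limit theories were known for $w^2\ll t$ and, for flat mid-surfaces, when $t\to0$ is taken before $w\to0$.
We compute the $\Gamma$-limit of the three-dimensional energy at the scale $t^2$ in the critical regime $t\sim w^2$ and in the wide regime $t\ll w^2$.
The result holds for every relation between $t$ and $w$ if the mid-surface is flat or hyperbolic, and for every smooth metric if $w^5\ll t$.
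In particular, the corrected Sadowsky functional is derived in the whole range $t\ll w^2$.
A restriction on $t$ is needed in general: elliptic ribbons undergo a second transition inside the wide regime, beyond which the limit is a different, non-convex functional.
For Codazzi-incompatible ribbons we compute the finer limit at the scale $t^2w^2$, and we prove the scalings $w^{2/3}$ and $w$ of the plate energy that were conjectured for the two degenerate examples discussed by Maor and Mora.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An elastic ribbon has length of order one, width $w$ and thickness $t$, with $t\ll w\ll1$.
If it is narrow enough, it bends and twists like a rod.
If it is wide enough, its mid-surface is nearly inextensible, and its curvatures are tied together by the Gauss equation.
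For a ribbon with no stress-free state the two descriptions predict different shapes, and the passage from one shape to the other is seen in seed pods and in synthetic strips \cite{AESK11,GSD16,LSSM21}.

Maor and Mora \cite{MM25} gave the first proof of such a transition.
They treated narrow ribbons, $w^2\ll t$, and compared them with the iterated limit $t\to0$, then $w\to0$, for ribbons with a flat mid-surface.
They asked for the simultaneous limit when $t\ll w^2$, which was unknown even without frustration, for the case of curved mid-surfaces, and for the energy scaling of two degenerate examples.
This paper addresses these questions, and also the regime $t\sim w^2$ in which the transition takes place.

\paragraph{The three-dimensional model.}
We work in the setting of \cite{MM25}.
The mid-surface is $\Sw=(0,L)\times(-w/2,w/2)$, with coordinates $z'=(z_1,z_2)$ and midline $\ell=[0,L]\times\{0\}$.
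The ribbon $\Sw\times(-t/2,t/2)$ carries a fixed metric, smooth near $\ell$, which in Fermi coordinates reads
\[
\g=\mat{\fa-2z_3\II&0\\0&1}+O(z_3^2),\qquad \fa=\mat{h^2&0\\0&1},\qquad h(z_1,0)=1 .
\]
Here $\fa(z')$ and $\II(z')$ are the reference first and second fundamental forms.
Let $k=-\pl_2h$. The Gaussian curvature of $\fa$ is $K=\pl_2k/h$.
The restrictions of $k,K,\II$ to $\ell$ are denoted by $\kappa,K^0,\II^0$.
The Gauss and Codazzi deficits are the functions on $\ell$ given by
\[
\delta^G=\det\II^0-K^0,\qquad
\delta^C=\big(\pl_2\II_{11}-\pl_1\II_{12}+\kappa(\II_{11}+\II_{22}),\ \pl_2\II_{12}-\pl_1\II_{22}-\kappa\II_{12}\big).
\]
The ribbon is \emph{Gauss-incompatible} if $\delta^G\not\equiv0$, and \emph{Codazzi-incompatible} if $\delta^G\equiv0$ and $\delta^C\not\equiv0$.

The energy of a configuration $y\in W^{1,2}(\Sw\times(-t/2,t/2);\R^3)$ is the average
\[
E_{t,w}(y)=\fint\calW(\nabla y\,P^{-1})\,dz,
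\]
where $P$ is smooth, $P^TP=\g$ and $\det P>0$.
(Using the volume form of $\g$ changes it by a factor $1+O(w)$.)
The density $\calW:\R^{3\times3}\to[0,\infty]$ is continuous and frame indifferent, vanishes on $\SO(3)$, is $C^2$ near $\SO(3)$, and satisfies $\calW\ge c\dist^2(\cdot,\SO(3))$.
With $\Q_3=\frac12D^2\calW(\Id)$ and $P_0(s)=P(s,0,0)\in\SO(3)$, set
\begin{equation}\label{eq:Q}
\Q(s,F)=\min\big\{\Q_3(P_0(s)\tilde FP_0(s)^T):\tilde F\in\R^{3\times3},\ \tilde F_{2\times2}=F\big\}.
\end{equation}
This form depends only on $\sym F$ and is positive definite on $\Sym$. We often omit the argument $s$.

Unless stated otherwise, limits are taken along a sequence of pairs $(t,w)$ with
\begin{equation}\label{eq:regime}
w\to0,\qquad t/w\to0,\qquad w^2/t\to\lambda\in[0,\infty],
\end{equation}
and we do not display the index of the sequence.
To each configuration we attach the fields
\[
\II_y(z')=-\frac6{t^2}\fint z_3\,(\nabla y^T\nabla y)_{2\times2}\,dz_3,\qquad \bII_y(z_1)=\fint\II_y\,dz_2 .
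\]
If $y=f+z_3\nu_f$ is a thickened surface, then $\II_y$ is the second fundamental form $\II_f$ of $f$.
We write $y\to M$ if $\bII_y\weakly M$ weakly in $L^1(0,L)$.
All norms $\|\cdot\|_p$ refer to the normalized measure.

\paragraph{The limit energies.}
Let $\alpha^\pm(s)=\min\{\Q(s,N):N\in\Sym,\ \det N=\mp1\}$. For $M\in\Sym$ define
\[
W_\infty(s,M)=\tfrac1{12}\Big(\Q(s,M-\II^0)+\alpha^+(\det M-K^0)^++\alpha^-(\det M-K^0)^-\Big).
\]
For $K^0=0$ this is the corrected Sadowsky density of \cite{FHMP16a,FHMP16b}, in the form used in \cite{MM25}.

For $\lambda<\infty$ the density comes from a von K\'arm\'an problem on a long strip.
Let $I=(-\frac12,\frac12)$ and $\inc G=\pl_2^2G_{11}-2\pl_1\pl_2G_{12}+\pl_1^2G_{22}$.
Let $\A_T(s)$ be the set of pairs $b,G\in L^2((0,T)\times I;\Sym)$ such that
\begin{equation}\label{eq:cell}
\curl b=0,\qquad \inc G=\lambda\,(K^0(s)-\det b)
\end{equation}
in distributions. Put $\E_s(b,G)=\fint\big(\frac1{12}\Q(s,b-\II^0(s))+\Q(s,G)\big)dx$ and
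\begin{equation}\label{eq:Wlambda}
W_\lambda(s,M)=\inf\Big\{\liminf_j\E_s(b_j,G_j):T_j\to\infty,\ (b_j,G_j)\in\A_{T_j}(s),\ \fint b_j\to M\Big\}.
\end{equation}
These densities are convex in $M$ and increase with $\lambda$ from $W_0=\frac1{12}\Q(M-\II^0)$ to $W_\infty$ (Lemma~\ref{lem:W}).
For $\lambda\in[0,\infty]$ and $M\in L^2((0,L);\Sym)$ let
\[
J_\lambda(M)=\fint_0^LW_\lambda(s,M(s))\,ds .
\]

\paragraph{Main results.}

\begin{theorem}[Narrow, critical and wide ribbons]\label{thm:main}
Assume \eqref{eq:regime}.
\begin{enumerate}
\item \emph{Compactness.} If $E_{t,w}(y)\le Ct^2$, then along a subsequence $y\to M\in L^2((0,L);\Sym)$ and $\|\nabla y-d(z_1)\|_2\to0$.
Here $d=(d_1|d_2|d_3)\in W^{1,2}((0,L);\SO(3))$ satisfies $d_1'\cdot d_2=\kappa$ and $d_i'\cdot d_3=M_{1i}$ for $i=1,2$.
\item \emph{Lower bound.} If $y\to M\in L^2$, then $\liminf t^{-2}E_{t,w}(y)\ge J_\lambda(M)$.
\item \emph{Recovery sequence.} Assume one of the following:
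\[
\text{\rm(a)}\ \ K\equiv0;\qquad\text{\rm(b)}\ \ K^0<0\text{ on }[0,L];\qquad\text{\rm(c)}\ \ w^5\ll t .
\]
Then for every $M\in L^2((0,L);\Sym)$ there are $y\to M$ with $t^{-2}E_{t,w}(y)\to J_\lambda(M)$.
\end{enumerate}
\end{theorem}

For flat and hyperbolic mid-surfaces this settles all regimes.
Case (c) makes no assumption on the metric, and it includes every $\lambda<\infty$.
One would like to drop the alternatives (a)--(c) altogether. The next result shows that this is impossible.
When $K^0>0$, let $\mathcal C^\pm$ be the set of $M\in L^2((0,L);\Sym)$ such that, almost everywhere, $\pm M$ is positive definite and $\det M\ge K^0$.

\begin{theorem}[A second transition in elliptic ribbons]\label{thm:elliptic}
Assume $K^0>0$ on $[0,L]$.
There is a function $t_0(w)>0$ such that, if $w\to0$ and $t\le t_0(w)$, then $t^{-2}E_{t,w}$ $\Gamma$-converges to
\[
J_{\rm ell}(M)=\begin{cases}J_\infty(M)&\text{if }M\in\mathcal C^+\cup\mathcal C^-,\\+\infty&\text{otherwise.}\end{cases}
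\]
There are metrics for which $\min J_{\rm ell}>\min J_\infty$.
\end{theorem}

Thus for $w^5\ll t\ll w^2$ an elliptic ribbon can turn from convex to concave at no cost, whereas a much thinner one cannot do so at all.
Some of the remaining results need only the weaker hypothesis
\begin{equation}\label{eq:H}
K\equiv0,\quad\text{or}\quad K^0\text{ vanishes nowhere on }[0,L],\quad\text{or}\quad t\ge w^\gamma\text{ for some }\gamma<\infty .
\end{equation}

\begin{corollary}[Gauss incompatibility]\label{cor:Gauss}
Let the ribbon be Gauss-incompatible and $\lambda>0$.
Under \eqref{eq:H}, $\inf E_{t,w}\sim t^2$.
Under {\rm(a)}, {\rm(b)} or {\rm(c)}, $t^{-2}\inf E_{t,w}\to\min J_\lambda>0$, and approximate minimizers converge along subsequences to minimizers $M$ of $J_\lambda$.
If $\lambda=\infty$ or $K\equiv0$, every such $M$ differs from $\II^0$ at almost every point where $\delta^G\ne0$ and $\II^0\ne0$.
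\end{corollary}

\begin{theorem}[Codazzi incompatibility]\label{thm:Codazzi}
Let the ribbon be Codazzi-incompatible and assume \eqref{eq:regime}. Then $\inf E_{t,w}\gtrsim t^2w^2$.
Suppose that $\lambda<\infty$, or that \eqref{eq:H} holds and $\II^0_{11}$ vanishes nowhere.
Then $(tw)^{-2}E_{t,w}$ $\Gamma$-converges to the quadratic functional \eqref{eq:I}, and $\inf E_{t,w}\sim t^2w^2$.
\end{theorem}

The last theorem concerns two flat Codazzi-incompatible ribbons with $\II_{11}\equiv0$, labelled (d) and (b) in \cite[Figure~1]{MM25}.
In both, $h=1-\kappa z_2$ and $\II=\operatorname{diag}(0,n_*)$. Let
\[
\mathfrak m(w)=\inf\big\{\|\II_f-\II\|_2^2: f\in W^{2,2}(\Sw;\R^3),\ \nabla f^T\nabla f=\fa\big\}.
\]
Up to constant factors this is the minimum of the plate energy obtained in \cite[\S5.1]{MM25} by letting $t\to0$.

\begin{theorem}[The degenerate examples]\label{thm:examples}\leavevmode
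\begin{enumerate}
\item If $\kappa$ and $n_*$ are non-zero constants, then $\mathfrak m(w)\sim w^{2/3}$.
Moreover $\inf E_{t,w}\gtrsim\min\{w^6,t^2w\}$ for $t\le w^2$, and $\inf E_{t,w}\sim w^6$ for $w^{5/2}\le t\le w^2$.
\item If $\kappa=0$ and $n_*=z_1$, then $\mathfrak m(w)\sim w$.
\end{enumerate}
\end{theorem}

The upper bounds on $\mathfrak m$ are due to \cite{LSSM21} and \cite[\S5.4]{MM25}, where their optimality is conjectured.
It was shown in \cite{MM25} that $\mathfrak m(w)\gg w^{1+\epsilon}$ in the first example. In the second, even $\mathfrak m(w)\gg w^2$ was open.

\paragraph{Relation to previous works.}
Euclidean ribbons with $w^2\ll t$ were treated by Freddi, Mora and Paroni \cite{FMP12}.
The corrected Sadowsky functional was obtained from Kirchhoff plate theory by Freddi, Hornung, Mora and Paroni \cite{FHMP16a,FHMP16b}, who also studied narrow von K\'arm\'an plates \cite{FHMP18}.
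More recently, Savar\'e \cite{Sav26} added boundary conditions to the anisotropic plate-to-ribbon limit, and Shalev \cite{Sha26} extended the narrow and iterated limits of \cite{MM25} to rough prestrains.
The simultaneous limits with $t\lesssim w^2$ are listed as open in \cite{Sha26}.
Formal models for $t\sim w^2$ appear in \cite{GSD16,AN21}. The model of \cite{AN21} corresponds to using only pairs independent of $x_1$ in \eqref{eq:Wlambda}.

Several tools are borrowed.
The rigidity estimate and the truncation of the strain are those of Friesecke, James and M\"uller \cite{FJM02,FJM06}.
Relaxing the Gauss constraint by adding a multiple of the determinant is the idea of \cite{FHMP16a,FHMP16b}; see also \cite{Sav26}.
The role of $\pl_2^2G_{11}$ in ribbons was observed in \cite[\S4.2]{MM25}.
The Jacobian structure of moving frames is familiar from \cite{Hel02}.
Formula \eqref{eq:Wlambda} and its proof follow the pattern of non-convex homogenization \cite{Mul87} and of the blow-up method \cite{FM92}.

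There are three new steps.
First, the rotation field given by the rigidity estimate satisfies an approximate Gauss equation, but the energy controls its gradient only up to a constant factor.
We mollify at a scale between $t$ and $w$, which restores the sharp constant and preserves the Gauss equation (\S\ref{sec:lsc}).
Second, for a general metric the recovery sequence cannot consist of smooth isometric immersions: these cannot change convexity, and they need not exist even locally \cite{OAI26}.
We let the normal curvature of the midline change sign by passing through infinity, and smooth the singularity in a layer of width $\delta$ (\S\ref{sec:ridge}).
The cost is essentially $\delta^5+t^2w^2/\delta$, which can be made $o(t^2)$ when $w^5\ll t$.
This is the balance known from stretching ridges in flat sheets \cite{LGLMW95,CM08}.
Third, the lower bounds on $\mathfrak m$ come from comparing neighbouring rulings (\S\ref{sec:examples}).

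\paragraph{Future directions.}
Three questions are not resolved here.
The function $t_0$ in Theorem~\ref{thm:elliptic} comes from a compactness argument; we expect the second transition at $t\sim w^5$, but prove only that it does not occur for $w^5\ll t$.
We do not identify the limit for $t\lesssim w^5$ when $K^0$ has zeros and $K\not\equiv0$.
Finally, in Theorem~\ref{thm:examples} we do not determine how small $t$ must be for $\inf E_{t,w}\sim t^2\mathfrak m(w)$ to hold.

\paragraph{Structure of the paper.}
Sections~\ref{sec:geometry} and~\ref{sec:setting} collect the geometric and mechanical tools.
Theorem~\ref{thm:main} for $\lambda=\infty$ and Theorem~\ref{thm:elliptic} are proved in \S\ref{sec:wide}.
The case $\lambda<\infty$ and Corollary~\ref{cor:Gauss} are treated in \S\ref{sec:critical}.
Theorems~\ref{thm:Codazzi} and~\ref{thm:examples} are proved in \S\ref{sec:Codazzi}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
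\section{The geometry of ribbons}\label{sec:geometry}

\subsection{Moving frames}

For $v\in\R^3$ let $[v]$ be the matrix of $u\mapsto v\times u$. Superscripts denote components of vectors, and $i,j\in\{1,2\}$ when they index components.
Given fields $\theta_i,\w_i:\Sw\to\R^3$, define their torsion and curvature by
\[
\T=\pl_1\theta_2-\pl_2\theta_1+\w_1\times\theta_2-\w_2\times\theta_1,\qquad
\F=\pl_1\w_2-\pl_2\w_1+\w_1\times\w_2 .
\]
Both vanish if $\theta_i=R^T\pl_if$ and $[\w_i]=R^T\pl_iR$ for some $f:\Sw\to\R^3$ and $R:\Sw\to\SO(3)$.

For a symmetric field $b=\left(\begin{smallmatrix}l&m\\m&n\end{smallmatrix}\right)$ put
\[
\theta_1^*=he_1,\qquad\theta_2^*=e_2,\qquad\w_1[b]=(m,-l/h,k),\qquad\w_2[b]=(n,-m/h,0),
\]
and let $\w^*=\w[\II]$. The pair $(\theta^*,\w[b])$ has no torsion, and its curvature is
\begin{equation}\label{eq:GC}
\F[b]=\Big(\pl_1n-\pl_2m+\frac{km}h,\ \ \pl_2\frac lh-\pl_1\frac mh+kn,\ \ \frac{\det b-Kh^2}h\Big).
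\end{equation}
So $\F[b]=0$ is the Gauss--Codazzi system, and $\F[\II]=(-\delta^C_2,\delta^C_1,\delta^G)$ on $\ell$.
We need an approximate form of Bonnet's theorem.

\begin{lemma}\label{lem:Bonnet}
Let $\theta_i,\w_i$ be smooth on $\overline{\Sw}$, with $|\theta_2|\le2$. Let $\T^*(z_1)$ and $\F^*(z_1)$ be the suprema of $|\T|$ and $|\F|$ over $z_2$.
There are smooth $f:\overline{\Sw}\to\R^3$ and $R:\overline{\Sw}\to\SO(3)$ with
\[
|R^T\pl_iR-[\w_i]|\le Cw\F^*,\qquad|R^T\pl_if-\theta_i|\le C(w\T^*+w^2\F^*).
\]
\end{lemma}

\begin{proof}
Solve $\pl_1R=R[\w_1]$, $\pl_1f=R\theta_1$ along $\ell$, and then $\pl_2R=R[\w_2]$, $\pl_2f=R\theta_2$ along each cross-section.
Write $R^T\pl_1R=[\w_1+\hat\w]$ and $R^T\pl_1f=\theta_1+\hat\theta$, so that $\hat\w=\hat\theta=0$ on $\ell$.
Since the corrected fields have no curvature or torsion, $\pl_2(R\hat\w)=R\F$ and $\pl_2(R\hat\theta)=R(\T+\hat\w\times\theta_2)$.
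Integrate in $z_2$.
\end{proof}

\subsection{The Cauchy problem along the midline}

Suppose first that $K\equiv0$. For $(l,m,n)=hp\,(1,\vt,\vt^2)$ the Gauss equation holds, and the Codazzi equations follow from
\begin{equation}\label{eq:flat}
\pl_2(h\vt)=\vt\,\pl_1(h\vt)+k\vt(1+h^2\vt^2),\qquad\pl_2p=\pl_1(\vt p)-kh\vt^2p .
\end{equation}
These two scalar equations can be solved near $\ell$ by characteristics, for arbitrary smooth data $\vt,p$ on $\ell$.
This is the ruled surface construction of \cite{FHMP16b}.

For general $K$, let $l_0,l_1,m_0,m_1\in C^\infty([0,L])$ with $l_0$ nowhere zero.
For small $w$ there is a unique symmetric field $b_w^{\rm aff}$, affine in $z_2$, such that on $\ell$
\[
l=l_0+wl_1,\qquad m=m_0+wm_1,\qquad\F[b^{\rm aff}_w]=0,\qquad\pl_2\F^3[b^{\rm aff}_w]=0 .
\]
Indeed, these equations determine in turn $n$, $\pl_2m$, $\pl_2l$ and $\pl_2n$ on $\ell$.

\begin{lemma}\label{lem:Cauchy}
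For every $N$ there are smooth symmetric $b_w$ with $|b_w-b_w^{\rm aff}|\le Cw^2$ and $|\F[b_w]|\le Cw^N$ on $\overline{\Sw}$.
If $K\equiv0$, or if $K^0$ vanishes nowhere, one can achieve $\F[b_w]=0$.
\end{lemma}

\begin{proof}
Extend the data slightly beyond $[0,L]$ and let $N\ge3$.
Substituting $n=(m^2+Kh^2)/l$ turns $\F[b]=0$ into a system for $U=(l,m)$,
\[
\Phi(U):=\pl_2U-\mat{0&1\\-n/l&2m/l}\pl_1U-\mathbb B(z',U)=0,
\]
whose characteristic roots are $(m\pm h\sqrt{-K})/l$.
The system and the data determine a formal Taylor series in $z_2$.
Its truncation $U_w$ at order $N$ is smooth in $(z',w)$ on a fixed neighbourhood of $\ell$, and $\Phi(U_w)$ vanishes to order $N$ on $\ell$.
This proves the first claim.

If $K\equiv0$ we use \eqref{eq:flat}. If $K^0<0$ the system is strictly hyperbolic.
In both cases the Cauchy problem has solutions that are smooth, uniformly in $w$, on a fixed neighbourhood of $\ell$.

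If $K^0>0$, the linearization $\mathcal L$ of $\Phi$ at $U_0$ is elliptic.
On a thin enough rectangle $D'\supset\ell$, the elliptic estimate and Poincar\'e's inequality give $\|v\|_{W^{1,2}}\le C\|\mathcal L^*v\|_{L^2}$ for $v\in C_c^\infty(D')$.
Fix a rectangle $D$ with $\ell\subset D\Subset D'$.
By duality and interior Schauder estimates, $\mathcal L:C^{1,1/2}(\overline D)\to C^{0,1/2}(\overline D)$ is onto.
Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Then $\chi(z_2/w)\Phi(U_w)$ is $O(w^{N-1})$ in $C^{0,1/2}$.
The Lyusternik--Graves theorem gives $U'_w$, within $Cw^{N-1}$ of $U_w$ in $C^{1,1/2}$, with $\Phi(U'_w)=(1-\chi(z_2/w))\Phi(U_w)$.
It solves the system for $|z_2|<w$, and is smooth there by elliptic regularity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mechanical setting}\label{sec:setting}

Let $A=(\theta_1^*+z_3\w_1^*\times e_3\,|\,\theta_2^*+z_3\w_2^*\times e_3\,|\,e_3)$.
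Then $A=\Id+O(w)$ and $A^TA=\g+O(t^2)$. By polar decomposition,
\begin{equation}\label{eq:P}
P=\hat PA+O(t^2),\qquad\hat P\in\SO(3),\qquad\hat P=P_0(z_1)+O(w).
\end{equation}
For an interval $J\subset(0,L)$, let $E(y;J)$ be the average energy in the part of the ribbon where $z_1\in J$. In this section norms are taken over that part.

\subsection{From configurations to frames}

\begin{lemma}\label{lem:rigidity}
There are $c,C>0$ with the following property.
Let $t\le w\le c$, $|J|\ge w$, and $E(y;J)\le\e^2$ with $t^4\le\e^2\le ct^2/w$.
Then there is a smooth field $R(z')\in\SO(3)$ such that $H:=R^T\nabla y-A$ and $[\w_i]:=R^T\pl_iR$ satisfy
\[
\|H\|_2+t\|\w-\w^*\|_2\le C\e .
\]
\end{lemma}

\begin{proof}
We adapt the construction of \cite{FJM02,FJM06}; compare \cite[\S4.1]{MM25}.
Take a grid on $J\times(-w/2,w/2)$ with mesh sizes in $[t/4,t/2]$.
For a vertex $p$ let $D_p$ be the union of the adjacent cells, and let $\vp_p$ be a smooth subordinate partition of unity with $|\nabla\vp_p|\le C/t$.
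Let $\epsilon_p^2$ be $t^4$ plus the average energy in the box $D_p\times(-t/2,t/2)$.

Set $R_p=\exp\big[\sum_i(z_i-p_i)\w_i^*(p)\big]$, so that $\pl_iR_p=R_p[\w_i^*]+O(t)$ on $D_p$.
Since $(\theta^*,\w^*)$ has no torsion, the curl of $R_pA$ vanishes at $(p,0)$.
Hence $R_pA=\nabla\Phi_p+O(t^2)$ on the box, for a quadratic map $\Phi_p$.
We apply to $y\circ\Phi_p^{-1}$ the estimate $\min_{Q\in\SO(3)}\|\nabla u-Q\|_2\le C\|\dist(\nabla u,\SO(3))\|_2$ of \cite{FJM02}, whose constant is uniform over uniformly bi-Lipschitz images of cubes.
By \eqref{eq:P} we obtain $Q_p\in\SO(3)$ with $\fint|\nabla y-Q_pR_pA|^2\le C\epsilon_p^2$ on the box.

If $D_p$ and $D_q$ share a cell, then $R_pR_q^T$ is constant up to $O(t^2)$ there, so $|Q_pR_p-Q_qR_q|\le C(\epsilon_p+\epsilon_q)$ pointwise.
Let $\hat\epsilon_p$ be the sum of $\epsilon_q$ over such $q$, and $\tilde R=\sum\vp_pQ_pR_p$. On $D_p$,
\[
|\tilde R-Q_pR_p|+t\,|\pl_i\tilde R-\tilde R[\w_i^*]|\le C\hat\epsilon_p .
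\]
Since $\hat\epsilon_p^2\le C(t^4+w\e^2/t^2)$ is small, we may let $R$ be the nearest-point projection of $\tilde R$ onto $\SO(3)$.
The projection commutes with right multiplication by rotations, so $R$ obeys the same bounds. Square and sum over $p$.
\end{proof}

We keep this notation. Define a matrix field $b$, not necessarily symmetric, and scalars $\varpi_i$ by
$\w_i=(b_{i2},-b_{i1}/h,\varpi_i)$. Define also the moments
\[
\sigma_i=\fint He_i\,dz_3,\qquad\beta_i=\frac{12}{t^2}\fint z_3He_i\,dz_3,\qquad\sigma_3=\frac6{t^2}\fint\Big(\frac{t^2}4-z_3^2\Big)He_3\,dz_3 .
\]
We write $\sigma,\beta$ for the $2\times2$ matrices $(\sigma_i^j)$, $(\beta_i^j)$.
The following identities hold in distributions:
\begin{align}
(k-\varpi_1,\,-h\varpi_2,\,b_{12}-b_{21})&=\tau:=\pl_2\sigma_1-\pl_1\sigma_2+\w_2\times\sigma_1-\w_1\times\sigma_2,\label{eq:torsion}\\
\beta_i-(\w_i-\w_i^*)\times e_3&=\pl_i\sigma_3+\w_i\times\sigma_3,\label{eq:bending}\\
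(\det b-Kh^2)/h&=-\pl_2\tau^1+\pl_1(\tau^2/h).\label{eq:Gauss}
\end{align}
The first says that $(\theta^*+\sigma,\w)$ has no torsion, which holds because $\pl_i\fint y\,dz_3=R(\theta_i^*+\sigma_i)$.
The second is $\pl_3\pl_iy=\pl_i\pl_3y$, averaged with the weight in $\sigma_3$.
The third is $\F^3=\pl_1\varpi_2-\pl_2\varpi_1+\det b/h=0$, combined with the first and with $\pl_2k=Kh$.
Note that $((\w_i-\w_i^*)\times e_3)\cdot\theta_j^*=-(b-\II)_{ij}$.
Expanding $\nabla y^T\nabla y=(A+H)^T(A+H)$ gives
\begin{equation}\label{eq:IIy}
\big\|\II_y-\II+\sym(\beta_i\cdot\theta_j^*)\big\|_1\le C\big(\|H\|_2+\|H\|_2^2/t\big).
\end{equation}

We shall pass to the limit in two kinds of window.
The \emph{global window} is $J=(0,L)$, rescaled by $x=(z_1,z_2/w)\in S:=(0,L)\times I$.
A \emph{local window} is $J=(s,s+Tw)$, with $T\ge1$ fixed and $s\to s_0$, rescaled by $x=(z_1-s,z_2)/w\in(0,T)\times I$; there $\Q$ is evaluated at $s_0$ in the limit.
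In both cases a fixed test function of $x$ has $z'$-gradient $O(1/w)$.

\begin{lemma}\label{lem:limit}
Let $\e=t$ or $\e=tw$, and let $E(y;J)\le C\e^2$ in windows of either kind.
Along a subsequence there are symmetric $B,G\in L^2$ such that, in the variable $x$,
\[
\tfrac t\e(b-\II)\weakly B,\qquad\tfrac t\e(\varpi_1-k,\varpi_2)\weakly0,\qquad\tfrac1\e\sym\sigma\weakly G\qquad\text{in }L^2,
\]
and $\frac t\e(\II_y-\II)\weakly B$ in $L^1$. Moreover
$\liminf\e^{-2}E(y;J)\ge\fint\big(\frac1{12}\Q(B)+\Q(G)\big)dx$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigidity} the three displayed fields, $\frac t\e\beta$ and $\w$ are bounded in $L^2$.
After multiplication by $t/\e$, the right-hand sides of \eqref{eq:torsion} and \eqref{eq:bending} are $O(t/w)$ against test functions.
So $B$ is symmetric, the second limit is zero, and $\frac t\e\beta\weakly-B$.
The convergence of $\II_y$ follows from \eqref{eq:IIy}.

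Let $\sigma^\circ,\beta^\circ$ be the moments of $H^\circ=H\mathbf 1_{\{|H|\le w^{1/4}\}}$.
Where $H=H^\circ$, frame indifference and \eqref{eq:P} give $\calW(\nabla yP^{-1})=\calW(\Id+\hat PHA^{-1}\hat P^T+O(t^2))$.
By Taylor expansion, $t^2\ll\e$, and Bessel's inequality in $z_3$,
\begin{equation}\label{eq:quadratic}
E(y;J)\ge\fint\Q(z_1,H^\circ_{2\times2})\,dz-o(\e^2)\ge\fint\Big(\Q(z_1,\sigma^\circ)+\frac{t^2}{12}\Q(z_1,\beta^\circ)\Big)dz'-o(\e^2).
\end{equation}
Since $\|H-H^\circ\|_1\le C\e^2w^{-1/4}=o(\e)$, the truncation does not change the weak limits. Convexity gives the last claim.
\end{proof}

\subsection{From frames to configurations}

\begin{lemma}\label{lem:lift}
Let $\e=t$ or $\e=tw$. Let $B,G$ be symmetric fields on $\Sw$, which may vary along the sequence, with $|B|+|G|+w|\nabla B|+w|\nabla G|\le C$.
Let $f,R$ be smooth, and suppose that $\theta_i=R^T\pl_if$ and $[\w_i]=R^T\pl_iR$ satisfy
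\[
\|\theta-\theta^*\|_\infty+t\|\w\|_\infty\to0,\qquad
\|\theta_i-\theta_i^*-\e(G_{i1},G_{i2},0)\|_2+t\,\big\|\w-\w[\II+\tfrac\e tB]\big\|_2=o(\e).
\]
Then there are configurations $y$ with
\begin{equation}\label{eq:lift}
\big\|\tfrac t\e(\II_y-\II)-B\big\|_1\to0,\qquad\e^{-2}E_{t,w}(y)=\fint_{\Sw}\Big(\frac1{12}\Q(B)+\Q(G)\Big)dz'+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The minimum in \eqref{eq:Q} is attained at $\tilde F=F+v(s,F)\otimes e_3$, with $v$ smooth in $s$ and linear in $F$. Take
\[
y=f+R\Big(z_3e_3+\e z_3\,v(z_1,G)-\frac\e{2t}z_3^2\,v(z_1,B)\Big).
\]
Let $F=G-\frac{z_3}tB$ and $H=R^T\nabla y-A$. Then $He_3=\e v(z_1,F)$ and
\[
He_i=\theta_i-\theta_i^*+z_3(\w_i-\w_i^*)\times e_3+O\big(\e t(w^{-1}+|\w|)\big).
\]
So $H\to0$ uniformly and $\|H-\e\tilde F\|_2=o(\e)$. Taylor expansion and \eqref{eq:IIy} give \eqref{eq:lift}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
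\section{Wide ribbons}\label{sec:wide}

\subsection{Compactness}

We prove Theorem~\ref{thm:main}(1), for any $\lambda$.
Apply Lemma~\ref{lem:limit} with $\e=t$ in the global window, and put $\hat b=\II^0+B$ and $M=\int_I\hat b\,dx_2$. Then $y\to M$.
As a function of $x$, the field $R$ is bounded in $W^{1,2}(S)$ and $\pl_{x_2}R\to0$ in $L^2$.
So along a subsequence $R$ converges to some $d(x_1)$, weakly in $W^{1,2}$ and strongly in $L^2$, and $\|\nabla y-d\|_2\to0$.
Passing to the limit in $R^T\pl_1R=[\w_1]$ gives $d^Td'=[(\hat b_{12},-\hat b_{11},\kappa)]$. Averaging in $x_2$ completes the proof.

Along sequences with $E_{t,w}(y)\le Ct^2$, the convergence $y\to M$ is therefore equivalent to convergence of $\bII_y$ in the norm $\|M\|_*=\sup_s|\int_0^sM|$.
This justifies the diagonal arguments below.

\subsection{Lower semicontinuity}\label{sec:lsc}

We prove Theorem~\ref{thm:main}(2) for $\lambda=\infty$. We may assume $E_{t,w}(y)\le Ct^2$, and keep the notation above.
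Let $r=\sqrt{tw}$, so that $t\ll r\ll w$. A subscript $r$ denotes mollification in $z'$ over discs of radius $r$.
Fix a rectangle $S'\Subset S$. Norms of mollified fields are taken over the corresponding part of $\Sw$. We shall use the bound
\begin{equation}\label{eq:sup}
\big\|(|u|^2)_r\big\|_\infty\le Cw\,r^{-2}\|u\|_2^2 .
\end{equation}

\paragraph{Step 1: the energy controls $b_r$ with the sharp constant.}
Let $u$ be one of $\sigma_1,\sigma_2,\sigma_3$.
Then $\|\nabla u_r\|_2\le Ct/r$, and the Cauchy--Schwarz inequality and \eqref{eq:sup} give $\|(\w_i\times u)_r\|_2\le C\sqrt w\,t/r$.
Hence, by \eqref{eq:torsion} and \eqref{eq:bending},
\begin{equation}\label{eq:br}
\|b_r-b_r^T\|_2+\|\beta_r+b_r-\II^0\|_2\to0 .
\end{equation}
Let $\eta=\fint|H|^2dz_3$. By the Cauchy--Schwarz and Chebyshev inequalities and \eqref{eq:sup},
\[
|(\beta-\beta^\circ)_r|^2\le\frac{C\eta_r}{t^2}\Big(\fint\mathbf 1_{\{|H|>w^{1/4}\}}dz_3\Big)_r\le\frac{C\eta_r}{t^2}\cdot\frac{\sqrt w\,t^2}{r^2}.
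\]
Thus $\|(\beta-\beta^\circ)_r\|_2\to0$.
Now use \eqref{eq:quadratic}, Jensen's inequality for the mollifier, and the continuity of $\Q$ in $s$. We obtain
\begin{equation}\label{eq:sharp}
\frac1{t^2}E_{t,w}(y)\ge\frac1{12L}\int_{S'}\Q(b_r-\II^0)\,dx-o(1).
\end{equation}

\paragraph{Step 2: $b_r$ satisfies the Gauss equation weakly.}
We claim that
\begin{equation}\label{eq:weakGauss}
\int_{S'}\vp\,(\det b_r-K^0)\,dx\to0\qquad\text{for every }\vp\in C_c^\infty(S').
\end{equation}
For a matrix field $R$ let $\Jac(R)=\pl_1Re_1\cdot\pl_2Re_2-\pl_2Re_1\cdot\pl_1Re_2$, with derivatives in $z'$.
If $\pl_iR=Q[v_i]$ at a point, with $Q\in\SO(3)$, then $\Jac(R)=(v_1\times v_2)^3$ there.
For our rotation field this gives $\Jac(R)=\det b/h$.
Test \eqref{eq:Gauss} with $\vp$ and move all derivatives off $\sigma_i$. Since $\|\sigma_i\|_2+\|\w_j\times\sigma_i\|_1\le Ct$,
\[
\Big|\int\vp\,(\Jac(R)-Kh)\,dx\Big|\le C\frac t{w^2}\to0 .
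\]
Since $\Jac$ is a sum of Jacobian determinants, one integration by parts gives
\[
\Big|\int\vp\,(\Jac(R)-\Jac(R_r))\,dx\Big|\le\frac Cw\|R-R_r\|_2\|\nabla R\|_2\le C\frac rw\to0 .
\]
Finally, on the disc $D$ of radius $r$ about $z'$, Poincar\'e's inequality gives
$\fint_D|R-R_r(z')|^2\le C\int_D|\nabla R|^2\le Cw$.
So $R_r(z')$ lies within $C\sqrt w$ of a rotation $Q$, and at $z'$
\[
\big|\pl_iR_r-Q[(\w_i)_r]\big|=\big|\big((R-Q)[\w_i]\big)_r\big|\le C\sqrt w\,\big((|\w|^2)_r\big)^{1/2}.
\]
Hence $|\Jac(R_r)-\det b_r|\le C\sqrt w\,(|\w|^2)_r$, which tends to zero in $L^1$. This proves \eqref{eq:weakGauss}.

\paragraph{Step 3: convexity.}
By the definition of $\alpha^\pm$, the function
$\Theta_a(N)=\Q(N-\II^0)+a(\det N-K^0)$
is convex on $\Sym$ whenever $-\alpha^-\le a\le\alpha^+$, and $12W_\infty$ is its maximum over these $a$.
Let $\vp\in C_c^\infty(S')$ satisfy $-\alpha^-(x_1)\le\vp\le\alpha^+(x_1)$.
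Since $r\ll w$, we have $\sym b_r\weakly\hat b$ in $L^2(S')$. By \eqref{eq:br}--\eqref{eq:weakGauss},
\[
\liminf\frac{12L}{t^2}E_{t,w}(y)\ge\liminf\int_{S'}\Theta_\vp(\sym b_r)\,dx\ge\int_{S'}\Theta_\vp(\hat b)\,dx .
\]
Let $a(x_1)=\alpha^+$ where $\det M>K^0$, and $a(x_1)=-\alpha^-$ elsewhere.
The functions $\alpha^\pm$ are continuous and positive, so we may let $S'\uparrow S$ and $\vp\to a$ almost everywhere.
By dominated convergence and Jensen's inequality in $x_2$, the left-hand side is at least $\int_0^L\Theta_a(M)\,dx_1=12LJ_\infty(M)$. \qed

\subsection{Recovery sequence: flat and hyperbolic mid-surfaces}\label{sec:exact}

Call $M$ \emph{simple} if $\det M=K^0$, the functions $M_{12}$ and $|M_{11}|$ are smooth on $[0,L]$, $|M_{11}|>0$, and $M_{11}$ changes sign finitely many times.
For such a field $J_\infty(M)=\frac1{12}\fint\Q(M-\II^0)$.
The next lemma, which adapts \cite[Proposition~9]{FHMP16b}, reduces the construction to simple fields.

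\begin{lemma}\label{lem:simple}
Every $M\in L^2((0,L);\Sym)$ is a weak limit of simple fields $M_j$ with $J_\infty(M_j)\to J_\infty(M)$.
If $K^0>0$ and $M\in\mathcal C^\pm$, the $M_j$ can be chosen with no change of sign.
\end{lemma}

\begin{proof}
As $J_\infty$ is strongly continuous, we may assume that $M$ is bounded. (In $\mathcal C^\pm$, replace large values by $\pm\sqrt{K^0}\,\Id$.)
Where $\pm(\det M-K^0)>0$, choose measurably a minimizer $N$ in the definition of $\alpha^\pm$.
Since $\det N=\mp1$, the line $M+\R N$ meets $\{\det=K^0\}$ in two points $M',M''$, one on each side of $M$.
The function $\Theta_{\pm\alpha^\pm}$ is affine on this line. Hence, for some $\rho\in[0,1]$,
\begin{equation}\label{eq:twopoint}
M=\rho M'+(1-\rho)M'',\qquad12W_\infty(M)=\rho\,\Q(M'-\II^0)+(1-\rho)\,\Q(M''-\II^0).
\end{equation}
The fields $M',M''$ are bounded. They lie in $\mathcal C^\pm$ if $M$ does, because the determinant is then positive on the segment.
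Mixing them by characteristic functions that converge weakly-$*$ to $\rho$, we reduce to bounded $M$ with $\det M=K^0$.

Where $|M_{11}|<\eta$, choose $\xi=\pm2\eta$ with $\xi M_{22}\ge0$. Replace $M_{11}$ by $M_{11}+\xi$ and $|M_{12}|$ by $(M_{12}^2+\xi M_{22})^{1/2}$.
This keeps the determinant and changes $M$ by $O(\sqrt\eta)$. It is not needed if $K^0>0$ and $\eta$ is small.
Now $|M_{11}|\ge\eta$. Approximate $|M_{11}|$ and $M_{12}$ by mollification and the sign of $M_{11}$ by step functions, and define $M_{22}$ by the constraint.
\end{proof}

If $b$ is a smooth solution of $\F[b]=0$ near $\ell$, then Lemmas~\ref{lem:Bonnet} and~\ref{lem:lift}, with $\e=t$, $G=0$ and $B=b|_\ell-\II^0$, give a recovery sequence for $b|_\ell$, however small $t$ is.
So in cases (a) and (b) it suffices to approximate a simple $M$ in $L^2$ by such traces.

If $K\equiv0$, write $(M_{11},M_{12},M_{22})=p\,(1,\vt,\vt^2)$, mollify $p$ and $\vt$, and solve \eqref{eq:flat}.

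Let $K^0<0$, and let $s$ be a point where $M_{11}$ changes sign.
Where $n\ne0$ we can eliminate $l$ from $\F[b]=0$, and obtain a strictly hyperbolic system for which $\{z_1=s\}$ is non-characteristic.
Solve it near $(s,0)$ with data $n=1$, $l=az_2$, $m=(az_2-Kh^2)^{1/2}$ on that line.
At $(s,0)$ the equations give $l=0$ and $\pl_1l=2m(a+\kappa)+(K^0)'$.
We choose the constant $a$ so that $l(\cdot,0)$ has the sign of $M_{11}$ on both sides of $s$.

Let $\chi(z_1)\in[0,1]$ be smooth, vanish for $|z_1-s|\le\eta$, and equal $1$ for $|z_1-s|\ge2\eta$. On $\ell$ put
\[
(\tilde l,\tilde m)=(1-\chi)(l,m)+\chi\,(M_{11},M_{12}),\qquad\tilde n=(\tilde m^2+K^0)/\tilde l .
\]
Near $s$ we have $|\tilde m^2+K^0|\le C(|l|+\chi)\le C|\tilde l|$. So the new field is smooth and bounded uniformly in $\eta$.
Doing this at each change of sign gives fields that tend to $M$ in $L^2$ as $\eta\to0$.
At distance more than $\eta/2$ from the points $s$ we have $\tilde l\ne0$, and we solve the Cauchy problem from $\ell$.
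By local uniqueness this solution agrees with the previous ones near the common part of $\ell$. Together they form a solution near all of $\ell$. \qed

\subsection{Recovery sequence: arbitrary mid-surfaces}\label{sec:ridge}

Assume $w^5\ll t$. Let $M$ be simple, with $\mu=|M_{11}|$, $m_0=M_{12}$, and changes of sign at the points $s_j$.
Choose $\Lambda\to\infty$ with $\Lambda^8\le\min\{t/w^5,1/w\}$, and set $r=\Lambda w$ and $\delta=\Lambda^3w^2$. Then
\begin{equation}\label{eq:scales}
w\ll r\le w^{7/8},\qquad r^2\ll\delta\le w^{3/4}r,\qquad r/\delta\le1/w,\qquad\delta^{5/2}\ll t .
\end{equation}
Let $\zeta(z_1)=\pm\prod_j\tanh((z_1-s_j)/r)$, with the same sign as $M_{11}$.

\paragraph{Step 1: a solution with poles.}
We look for a solution of $\F[b]=0$ with $l/h=\mu/\zeta+p$ and $n=\zeta\hat n$.
The singular term does not depend on $z_2$, and the system becomes regular:
\begin{equation}\label{eq:regular}
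\pl_2p=\pl_1\frac mh-k\zeta\hat n,\qquad\pl_2m=\pl_1(\zeta\hat n)+\frac{km}h,\qquad\hat n:=\frac{m^2/h+Kh}{\mu+\zeta p}.
\end{equation}
We prescribe $(p,m)=(0,m_0)$ on $\ell$.

Extend $1/h,k,Kh,\mu,m_0$ to smooth functions with compact support, and truncate their Fourier transforms at frequency $1/r$.
The truncations are entire, and differ from the original functions by $O(r^N)$ in $C^1$, for every $N$.
On $\{|\operatorname{Im}z'|\le r\}$ they are uniformly bounded together with their gradients, and $\zeta$ is holomorphic and uniformly bounded there.
So in the variables $z'/r$, for small $|p|$, the truncated system has uniformly analytic coefficients and data near $\ell$.
The Cauchy--Kovalevskaya theorem gives a real solution, holomorphic and uniformly bounded in a complex $cr$-neighbourhood of $\ell$, with $|p|$ small.
Define $\hat n$ from this solution using the original coefficients. On $\Sw$ we then have
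\[
|\nabla^N(p,m,\hat n)|\le C_Nr^{-N},\qquad|p|+|m-m_0|\le C/\Lambda,
\]
and the two differential equations in \eqref{eq:regular} hold up to errors $O(w^6)$.

\paragraph{Step 2: removing the poles.}
Fix $\chi\in C_c^\infty(-1,1)$, equal to $1$ near $0$, whose moments of orders $0,\dots,7$ vanish.
Put $\chi_\delta=\sum_j\chi((z_1-s_j)/\delta)$ and $q=(1-\chi_\delta)\mu/\zeta+p$. This function is smooth.
If $\varrho$ is the distance of $z_1$ from the points $s_j$, then $|\mu/\zeta-M_{11}|\le Cr/\varrho$. So
\begin{equation}\label{eq:q}
|q-M_{11}|\le\frac{Cr}{\max\{\delta,\varrho\}}+\frac C\Lambda ,
\end{equation}
and the right-hand side tends to zero in $L^2(0,L)$ because $r^2\ll\delta$.
The cut-off does not affect the Codazzi equations, but now $q\zeta\hat n-m^2/h-Kh=-\chi_\delta\mu\hat n$.
We absorb this error by stretching the cross-sections. Define
\[
\pi=\int_0^{z_1}\chi_\delta\mu\hat n,\qquad\eta=\int_0^{z_1}h\pi,\qquad n'=\int_0^{z_1}q\pi,
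\]
where $z_2$ is fixed in the integrals, and take
\[
\theta_1=he_1,\qquad\theta_2=(1+\eta)e_2,\qquad\w_1=(m,-q,k),\qquad\w_2=(\zeta\hat n+n',-m/h,\pi).
\]
Substituting into the definitions of torsion and curvature, we find
\begin{equation}\label{eq:ridgeTF}
\T=\eta\,(-k,0,m),\qquad\F=(0,\ kn'-m\pi,\ qn')+O(w^6).
\end{equation}

\paragraph{Step 3: estimates.}
If $|\pl_1^8\psi|\le Cr^{-8}$, the moment conditions show that the integral of $\chi_\delta\psi$ across a whole layer $|z_1-s_j|<\delta$ is $O(\delta(\delta/r)^8)=O(w^6)$.
This applies to $\psi=\mu\hat n$, which gives $\pi$, and to $\psi(s)=(\mu\hat n)(s)\int_s^{z_1}h$, which gives $\eta$.
Let $\mathbf 1$ be the indicator of the layers. Using also \eqref{eq:q},
\[
|\pi|\le C(\delta\mathbf 1+w^6),\qquad|\eta|\le C(\delta^2\mathbf 1+w^6),\qquad|n'|\le Cr\delta .
\]
By \eqref{eq:scales}, \eqref{eq:q} and \eqref{eq:ridgeTF}, $\T$ and $\F$ tend to zero uniformly, and
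\[
\|\eta\|_2+\|\T^*\|_2\le C\delta^{5/2},\qquad\|\F^*\|_2\le C(\delta^{3/2}+r\delta)\le C\delta^{3/2}.
\]
Since $w^2\le\delta$, Lemma~\ref{lem:Bonnet} gives $f,R$ with
\[
\|R^T\pl_if-\theta_i^*\|_2\le C\delta^{5/2}=o(t),\qquad\|R^T\pl_iR-[\w_i[M]]\|_2\to0 .
\]
Also $R^T\pl_if-\theta_i^*\to0$ uniformly and $t\|\nabla R\|_\infty\le Ct/w\to0$.
Apply Lemma~\ref{lem:lift} with $\e=t$, $G=0$, and $B$ the mollification of $M-\II^0$ at scale $w$.
This yields a recovery sequence for $M$, and completes the proof of Theorem~\ref{thm:main} for $\lambda=\infty$. \qed

\subsection{Elliptic mid-surfaces: proof of Theorem~\ref{thm:elliptic}}

We use the theorem of Hornung and Vel\v ci\'c \cite[Theorem~2.1]{HV18}, which builds on work of \v Sver\'ak: a $W^{2,2}$ isometric immersion of a smooth metric of positive curvature is smooth in the interior.

Fix a small $w$, and let $t\to0$ with $E_{t,w}(y)\le t^2/\sqrt w$.
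By Lemma~\ref{lem:rigidity}, $H\to0$ in $L^2$ and, along a subsequence, $R\weakly R_0$ in $W^{1,2}(\Sw)$.
So $R_0\theta_i^*=\pl_if$ for a $W^{2,2}$ isometric immersion $f$, and $b\weakly\II_f$.
By \eqref{eq:bending} and \eqref{eq:IIy}, $\II_y\weakly\II_f$ in $L^1$.
Arguing by contradiction, we find $t_0(w)\in(0,w^3)$ with the following property:
if $t\le t_0(w)$ and $E_{t,w}(y)\le t^2/\sqrt w$, then $\|\bII_y-\bII_f\|_*\le w$ for some $W^{2,2}$ isometric immersion $f$ of $\Sw$.

Now let $w\to0$, $t\le t_0(w)$, $E_{t,w}(y)\le Ct^2$ and $y\to M$.
Each associated $f$ is smooth with $\det\II_f=Kh^2>0$, so $\II_f$ is definite, with one sign on all of $\Sw$.
Pass to a subsequence on which this sign $\pm$ is constant.
For $c>0$, a symmetric matrix $X$ is positive definite with $\det X\ge c$ if and only if $X:N\ge2\sqrt c$ for all positive definite $N$ with $\det N=1$.
Hence $\pm\bII_f:N\ge2\sqrt{K^0}-Cw$ for all such $N$, and in the limit $M\in\mathcal C^\pm$.
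With Theorem~\ref{thm:main}(2) this proves the lower bound.

For the upper bound, Lemma~\ref{lem:simple} reduces us to a smooth $M$ with $\det M=K^0$.
Lemma~\ref{lem:Cauchy} gives exact solutions $b_w=M+O(w)$, and we apply Lemmas~\ref{lem:Bonnet} and~\ref{lem:lift}.

Finally, take $K\equiv1$ and $\II^0=\phi\,\Id$, where $|\phi|\le1$, $\phi=-1$ on $[0,L/2-\eta]$ and $\phi=1$ on $[L/2+\eta,L]$.
Then $\min J_\infty\le J_\infty(\II^0)\le C\eta$, while $\min J_{\rm ell}\ge c>0$ uniformly for small $\eta$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical ribbons}\label{sec:critical}

In this section $\lambda<\infty$, unless stated otherwise.

\subsection{The limit density}

Let $G_s=\frac\lambda2K^0(s)x_2^2\,e_1\otimes e_1$, so that $(0,G_s)$ solves \eqref{eq:cell}.
A \emph{block} is a pair in $\A_T(s)$ that is smooth up to the boundary and equals $(0,G_s)$ near $x_1=0$ and $x_1=T$.
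Blocks can be placed end to end.

\begin{lemma}\label{lem:block}
Let $T_j\to\infty$, and let $(b_j,G_j)\in\A_{T_j}(s)$ have bounded energy.
There are blocks $(\tilde b_j,\tilde G_j)\in\A_{T_j}(s)$ with $\E_s(\tilde b_j,\tilde G_j)\le\E_s(b_j,G_j)+o(1)$ and $\fint(\tilde b_j-b_j)\to0$.
\end{lemma}

\begin{proof}
Drop the index. Since $\inc(\nabla v\otimes\nabla v)=-2\det\nabla^2v$, Saint-Venant's theorem shows that the elements of $\A_T(s)$ are exactly the pairs
\[
b=\nabla^2v,\qquad G=G_s+\tfrac\lambda2\nabla v\otimes\nabla v+\sym\nabla u,\qquad v\in W^{2,2},\ u\in W^{1,2}.
\]
Among the first $\lfloor T^{3/4}\rfloor$ unit squares of the strip there is one, $D$, with $\int_D(|b|^2+|G|^2)\le CT^{1/4}$.
Choose $v$ so that $v$ and $\nabla v$ have mean zero on $D$, and then normalize $u$ on $D$ by an infinitesimal rigid motion.
The Poincar\'e, Sobolev and Korn inequalities give $\|v\|^2_{W^{2,2}(D)}\le CT^{1/4}$ and $\|u\|^2_{W^{1,2}(D)}\le CT^{1/2}$.

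Multiply $u$ and $v$ by a cut-off that rises from $0$ to $1$ across $D$.
This increases the integral of the energy density by at most $CT^{3/4}$.
By the Cauchy--Schwarz inequality it changes $\int b$ by at most $CT^{7/8}$.
Repeat the procedure at the right end.
The potentials of the resulting pair are affine near both ends. Approximate them in $W^{2,2}\times W^{1,2}$ by smooth functions that agree with them near the ends.
\end{proof}

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}
\item $W_\lambda(s,\cdot)$ is convex, and $|W_\lambda(s,M)-W_\lambda(s',M)|\le C_\lambda|s-s'|(1+|M|^2)$.
\item $W_0=\frac1{12}\Q(M-\II^0)$, and $W_\lambda\uparrow W_\infty$ as $\lambda\uparrow\infty$.
\item Let $\lambda\in(0,\infty]$ and $\delta^G(s)\ne0$. Then $\min W_\lambda(s,\cdot)>0$.
The minimum is not attained at $\II^0(s)$ if $K^0(s)=0$, or if $\lambda=\infty$ and $\II^0(s)\ne0$.
\end{enumerate}
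\end{lemma}

\begin{proof}
Convexity follows by concatenating copies of two blocks in a given proportion.
Jensen's inequality gives $W_\lambda\ge\frac1{12}\Q(M-\II^0)$.
The constant pair $(M,0)$ gives equality if $\lambda=0$ or $\det M=K^0$.
Convexity and \eqref{eq:twopoint} then give $W_\lambda\le W_\infty\le C(1+|M|^2)$.
The map $(b,G)\mapsto(b,G-G_s+G_{s'})$ gives the estimate in (1).
The map $(b,G)\mapsto(b,\lambda'G/\lambda)$ shows that $W_{\lambda'}\le W_\lambda$ for $\lambda'<\lambda$.

Let $\vp=\chi(x_1)\psi(x_2)$, where $\psi\in C_c^\infty(I;[0,1])$ and $\chi\in C_c^\infty((0,T);[0,1])$ is a standard cut-off equal to $1$ on $(1,T-1)$. By \eqref{eq:cell},
\begin{equation}\label{eq:celltest}
\Big|\fint\vp\,(\det b-K^0)\Big|\le C_\psi\lambda^{-1}\|G\|_2 .
\end{equation}
Choose $a\in[-\alpha^-,\alpha^+]$ with $\Theta_a(M)=12W_\infty(M)$, and bound the convex function $\Theta_{a\vp}$ from below by its tangent at $M$.
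With \eqref{eq:celltest} this gives $W_\lambda(M)\ge W_\infty(M)-C\|1-\psi\|_2-C_\psi'/\lambda$.
The constants do not depend on $\lambda$, because $W_\lambda\le W_\infty$. This proves (2).

If $0<\lambda<\infty$ and $W_\lambda(s,M)=0$, there are admissible pairs with $\|b_j-\II^0\|_2+\|G_j\|_2\to0$, and \eqref{eq:celltest} forces $\delta^G(s)=0$.
This and (2) prove the first part of (3).
If $K^0(s)=0$, the pairs $(\rho b,\rho^2G)$ with $0<\rho<1$ show that
$W_\lambda(\rho\II^0)\le\rho^2W_\lambda(\II^0)+C(1-\rho)^2$, which is less than $W_\lambda(\II^0)$ for $\rho$ near $1$.
Finally, $12W_\infty$ is differentiable at $\II^0$, with gradient $\pm\alpha^\pm\cof\II^0$.
\end{proof}

\subsection{Lower semicontinuity}

Let $y\to M$ with $E_{t,w}(y)\le Ct^2$.
Suppose first that $E(y;J)\le Ct^2$ in a sequence of local windows.
Let $\hat b=\II^0(s_0)+B$ and $G$ be given by Lemma~\ref{lem:limit}. We claim that
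\begin{equation}\label{eq:admissible}
(\hat b,G)\in\A_T(s_0).
\end{equation}
The identity $\F=0$ reads $\pl_{x_1}\w_2-\pl_{x_2}\w_1=-w\,\w_1\times\w_2$, so $\curl\hat b=0$.
The fields $\hat R=(R-\fint R)/w$ are bounded in $W^{1,2}((0,T)\times I)$.
Along a subsequence $R$ tends to a constant rotation $Q$ in $L^2$, and $\pl_{x_i}\hat R\weakly Q[\hat\w_i]$, where $\hat\w_i$ is the weak limit of $\w_i$.
By the weak continuity of Jacobians, $\det b/h=\Jac(R)$ converges in distributions to $(\hat\w_1\times\hat\w_2)^3=\det\hat b$.
Multiply \eqref{eq:Gauss} by $w^2/t$. The terms $\w_j\times\sigma_i$ contribute $O(w)$, and the limit is $\lambda(\det\hat b-K^0(s_0))=-\inc G$. This proves \eqref{eq:admissible}.

Fix $s_0\in(0,L)$, an affine function $\mathfrak l\le W_\lambda(s_0,\cdot)$, and $\eta>0$.
For some large $T$ we have $\E_{s_0}(b,G)\ge\mathfrak l(\fint b)-\eta$ on $\A_T(s_0)$.
Indeed, pairs violating this inequality have bounded energy, by coercivity, so their existence for $T\to\infty$ would contradict \eqref{eq:Wlambda}.

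Next, there is a neighbourhood $U$ of $s_0$ such that, far enough along the sequence,
\begin{equation}\label{eq:cellbound}
t^{-2}E(y;J)\ge\mathfrak l\Big(\fint_J\bII_y\Big)-2\eta\qquad\text{for every interval }J\subset U\text{ of length }Tw .
\end{equation}
Otherwise there is a subsequence of local windows with $s\to s_0$ that violate \eqref{eq:cellbound}.
Let $X=t^{-2}E(y;J)$. From $|\nabla y^T\nabla y-\g|\le C(\calW^{1/2}+\calW)$ we get $|\fint_J\bII_y|\le C(1+\sqrt X+tX)$, so $X$ is bounded in these windows.
Then Lemma~\ref{lem:limit} and \eqref{eq:admissible} contradict the choice of $T$.

Along a subsequence realizing the lower limit of the energies, the measures $J\mapsto t^{-2}|J|E(y;J)$ converge weakly-$*$ to a measure $\nu$ on $[0,L]$.
Sum \eqref{eq:cellbound} over consecutive windows in any closed subinterval of $U$. The leftover piece is negligible because $\bII_y$ is equi-integrable.
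We get $\nu\ge(\mathfrak l(M)-2\eta)\,ds$ on $U$.
Take for $s_0$ a Lebesgue point of $M$ and of the density of $\nu$, and for $\mathfrak l$ a supporting function at $M(s_0)$.
Since $\eta$ is arbitrary, $d\nu/ds\ge W_\lambda(s,M(s))$ almost everywhere. This proves Theorem~\ref{thm:main}(2). \qed

\subsection{Recovery sequence}

The next lemma will also be used in \S\ref{sec:Codazzi}. We write $u=O_w(a)$ if $|\nabla^Nu|\le C_Naw^{-N}$ on $\Sw$ for all $N\ge0$.

\begin{lemma}\label{lem:stretch}
Let $\lambda<\infty$ and $\e=t$ or $\e=tw$. Let $B,G=O_w(1)$ be symmetric, and $b=\II+\frac\e tB$. Suppose that
\[
\F^1[b],\ \F^2[b]=O_w(\e/t),\qquad\frac{w^2}\e(\det b-Kh^2)+w^2\inc G\to0\quad\text{uniformly}.
\]
Then there are configurations satisfying \eqref{eq:lift}.
\end{lemma}

\begin{proof}
Keep $n$, and keep the values of $l,m$ on $\ell$. Redefine first $m$ and then $l$ by solving $\F^1=0$ and $\F^2=0$ as linear ordinary differential equations in $z_2$.
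The new field $b'$ differs from $b$ by $O(w\e/t)$. Since $w^3/t\to0$, it still satisfies the last hypothesis. Set
\[
\theta_i=\theta_i^*+\e(G_{i1},G_{i2},0),\qquad\w_i=\w_i[b']+\pi_ie_3,\qquad\pi_i=\e(\pl_1G_{i2}-\pl_2G_{i1})=O(\e/w).
\]
The terms of order $\e/w$ in the torsion cancel, so $\T=O(\e)$.
Also $\F^1,\F^2=O(\e/w)$ and $\F^3=(\det b'-Kh^2)/h+\e\inc G=o(\e/w^2)$.
Lemma~\ref{lem:Bonnet} realizes $\theta$ up to $o(\e)$ and $\w$ up to $o(\e/w)$. Since $t\ll w$, Lemma~\ref{lem:lift} applies.
\end{proof}

We now prove Theorem~\ref{thm:main}(3).
By Lemma~\ref{lem:W}, $J_\lambda$ is strongly continuous on $L^2$, so we may assume that $M$ is piecewise constant.
Given $\eta>0$, partition $(0,L)$ into intervals $J_j\ni s_j$ of length at most $\eta$, with $M=M_j$ on $J_j$.
By Lemma~\ref{lem:block} there are blocks $(b_j,G_j)$ for the point $s_j$ with
\[
\E_{s_j}(b_j,G_j)\le W_\lambda(s_j,M_j)+\eta,\qquad\Big|\fint b_j-M_j\Big|\le\eta .
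\]
Fill the part of $\Sw$ over $J_j$ with as many copies as possible of $(b_j,G_j-G_{s_j})$, with the independent variables scaled by $w$, and put zero on the remainder.
Add $\frac\lambda2K^0(z_1)(z_2/w)^2e_1\otimes e_1$ to the second field.
The resulting fields $b,G=O_w(1)$ satisfy $\curl b=0$ and $w^2\inc G=\lambda(K^0-\det b)$.
By \eqref{eq:GC}, Lemma~\ref{lem:stretch} applies with $\e=t$. It gives configurations with
\[
\limsup t^{-2}E_{t,w}(y)\le J_\lambda(M)+C\eta,\qquad\limsup\|\bII_y-M\|_*\le C\eta .
\]
A diagonal argument completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:Gauss}]
Under \eqref{eq:H}, Lemma~\ref{lem:Cauchy} with $l_0=1$ gives fields $b_w$ with $w^2\F[b_w]=o(t)$.
So $\inf E_{t,w}\le Ct^2$ by Lemmas~\ref{lem:Bonnet} and~\ref{lem:lift}.
The other statements follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:W}(3), since $J_\lambda$ is minimized pointwise.
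\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Codazzi incompatibility}\label{sec:Codazzi}

\subsection{The finer limit}

Assume $\delta^G\equiv0$, and let $\delta^{G,1}=\pl_2(\det\II-Kh^2)|_\ell$. For $B\in L^2(S;\Sym)$ put
\[
D_B=\cof\II^0:B+x_2\delta^{G,1}.
\]
Let $\Xi_B(x_1,\cdot)$ be the solution of $\pl_{x_2}^2\Xi_B=D_B$ that is orthogonal in $L^2(I)$ to affine functions.
Let $\Q_1(s)=\min\{\Q(s,F):F\in\Sym,\ F_{11}=1\}$, with minimizer $F_*(s)$. With the convention $\infty\cdot0=0$, define
\begin{equation}\label{eq:I}
\mathcal I_\lambda(B)=\fint_S\Big(\frac1{12}\Q(B)+\lambda^2\Q_1\,\Xi_B^2\Big)dx\qquad\text{if }\pl_{x_2}B_{1i}=-\delta^C_i\text{ for }i=1,2,
\end{equation}
and $\mathcal I_\lambda(B)=+\infty$ otherwise.
The $\Gamma$-convergence in Theorem~\ref{thm:Codazzi} refers to the convergence $(\II_y-\II)/w\weakly B$ in $L^1(S)$.
For $\lambda=\infty$ the second term imposes $D_B=0$; for flat mid-surfaces one recovers the iterated limit of \cite[\S5.3]{MM25}.

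\begin{proof}[Proof of Theorem~\ref{thm:Codazzi}]
\emph{Compactness and lower bound.}
Let $E_{t,w}(y)\le Ct^2w^2$, and apply Lemma~\ref{lem:limit} with $\e=tw$ in the global window.
Write $\w=\w^*+w\xi$. Then $\xi$ is bounded in $L^2$ and $\xi_1\weakly(B_{12},-B_{11},0)$.
The identity $\F=0$ reads
\[
\pl_{x_2}\xi_1=\F[\II]+w\,\pl_{x_1}\xi_2+O_{L^1}(w),
\]
which gives $\pl_{x_2}B_{1i}=-\delta_i^C$ in the limit.
Expanding the determinant, $(\det b-Kh^2)/(wh)\weakly D_B$ in $L^1$. By \eqref{eq:Gauss}, against test functions,
\[
\frac{w^2}t\cdot\frac{\det b-Kh^2}{wh}=-\pl_{x_2}^2\frac{\sigma_1^1}\e+O(w).
\]
So $D_B=0$ if $\lambda=\infty$. If $\lambda<\infty$, then $G_{11}+\lambda\Xi_B$ is affine in $x_2$, whence $\int_I\Q(G)\,dx_2\ge\lambda^2\Q_1\int_I\Xi_B^2\,dx_2$.
In both cases $\liminf(tw)^{-2}E_{t,w}(y)\ge\mathcal I_\lambda(B)\ge c\|\delta^C\|_2^2$.

\emph{Recovery sequence.}
Let $\mathcal I_\lambda(B)<\infty$.
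If $\lambda<\infty$, we may assume that $B$ is smooth. Then Lemma~\ref{lem:stretch} applies with $\e=tw$ and $G=-\lambda\Xi_BF_*$.

Let $\lambda=\infty$. Since $\II^0_{11}\ne0$, the three linear constraints determine $B$ from $(l_1,m_1)=(B_{11},B_{12})|_{x_2=0}$, and we may assume that these two functions are smooth.
Apply Lemma~\ref{lem:Cauchy} with $(l_0,m_0)=(\II^0_{11},\II^0_{12})$.
By \eqref{eq:H} we can arrange that $\F[b_w]=o(t)$.
Expanding the equations that define $b_w^{\rm aff}$ shows that $(b_w-\II)/w$ converges uniformly to a field with the same constraints and the same data as $B$, hence to $B$.
Lemmas~\ref{lem:Bonnet} and~\ref{lem:lift}, with $G=0$, conclude the proof.
\end{proof}

\subsection{Two geometries with vanishing normal curvature}\label{sec:examples}

We prove Theorem~\ref{thm:examples}.
The upper bounds on $\mathfrak m(w)$ are given by the following solutions of $\F[b]=0$, taken from \cite[\S5.4]{MM25}.
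In the first example,
\[
(l,m,n)=w^{1/3}n_*\Big(u,\ \frac1h,\ \frac1{h^2u}\Big),\qquad u=\big((1+w^{2/3})h^2-1\big)^{1/2},
\]
and in the second, $(l,m,n)=(z_1+z_2/\sqrt w)\,(w,\sqrt w,1)$.

For the lower bounds we may shorten the ribbon so that $|\kappa|L<\pi$. Then $(\Sw,\fa)$ is isometric to a planar Lipschitz domain with piecewise smooth boundary.
On such a domain smooth isometric immersions are $W^{2,2}$-dense among all $W^{2,2}$ isometric immersions \cite{Hor11}.
So we may assume that $f$ is smooth. Write $b=\II_f$, with entries $l,m,n$.

Through each point where $b\ne0$ passes a unique \emph{ruling}: a geodesic that extends to the boundary, along which $b\ne0$ and whose tangent spans $\ker b$ \cite[\S5-8]{dC76}.
Distinct rulings do not meet. The slope $dz_2/dz_1$ of a ruling is $-m/n$. For an interval $J$ put
\[
D(J)=\int_J\fint|b-\II|\,dz_2\,dz_1,\qquad\Sigma(J)=J\times\big(-\tfrac w{100},\tfrac w{100}\big),
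\]
and let $D=D((0,L))$.
By the Cauchy--Schwarz inequality it is enough to prove that $D\ge cw^{1/3}$ in the first example, and $D\ge cw^{1/2}$ in the second.

\begin{lemma}\label{lem:rulings}
Let $J$ have length $\varrho$, where $w\ll\varrho\ll1$ and $|\kappa|\varrho^2\ll w$, and let the concentric interval $3J$ lie in $(0,L)$.
Let $b\ne0$ at two points $p_1,p_2\in\Sigma(J)$, and suppose that the slope at $p_1$ is at most $w/(100\varrho)$ in absolute value.
Then, for small $w$, both rulings contain graphs $z_2=Y_i(z_1)$ over $J$, with $|Y_i'|\le w/\varrho$, and
\begin{equation}\label{eq:flux}
\min_{c\in\R}\int_J|n_*(Y_1-Y_2)-c|\,dz_1\le CwD(J).
\end{equation}
\end{lemma}

\begin{proof}
Develop the ribbon in the plane, and use Cartesian coordinates tangent to the midline at the centre of $J$.
Over $3J$ they differ from $z'$ by $o(w)$, and slopes of size $O(w/\varrho)$ differ by $o(w/\varrho)$.
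The following bounds leave room for these errors, so we treat rulings as straight lines.

The first ruling has height at most $0.02w$ over $J$ and $0.03w$ over $3J$.
Its vertical distance from $p_2$ is at most $0.03w$.
If the slopes of the two rulings differed by more than $0.04w/\varrho$, the second would meet the first within horizontal distance $3\varrho/4$ of $p_2$, without leaving the strip.
This is impossible. So the second ruling has slope at most $0.05w/\varrho$, and height at most $0.06w$ over $J$.

Let $\phi(z_1)=\int_{Y_2}^{Y_1}n\,dz_2$.
Since $m+nY_i'=0$ on the rulings, the equation $\F^1[b]=0$ gives $\phi'=-\int_{Y_2}^{Y_1}(km/h)\,dz_2$.
As $\II_{12}=0$, the oscillation of $\phi$ on $J$ is at most $CwD(J)$.
Also $\int_J|\phi-n_*(Y_1-Y_2)|\le wD(J)$. This proves \eqref{eq:flux}.
\end{proof}

\subsubsection{The curved midline}

We may assume $\kappa>0$.
The idea is that rulings of small slope are nearly parallel, while the midline turns, so the slope cannot remain small.
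Let $\vt_*=w^{1/3}$ and $\varrho=\vt_*^2/100$, so that $w/(100\varrho)=\vt_*$.
Fill the middle third of $(0,L)$, up to a remainder, with consecutive intervals $I_j$ of length $\varrho/2$, and let $J_j=I_j\cup I_{j+1}$.
Choose $p_j\in\Sigma(I_j)$, with first coordinate $s_j$, such that
\begin{equation}\label{eq:pj}
|b-\II|(p_j)\le50D(I_j)/|I_j| .
\end{equation}
Let $\vt_j=-m/n$ at $p_j$, with $\vt_j=\infty$ if $n(p_j)=0$.
If $|\vt_j|>\vt_*/2$, then $|b-\II|(p_j)\ge c\vt_*$, and therefore
\begin{equation}\label{eq:bad}
\varrho\le CD(I_j)/\vt_* .
\end{equation}
Let $F$ be the $1$-Lipschitz function with $F(\vt)=\vt$ for $|\vt|\le\vt_*/2$ and $F(\vt)=0$ for $|\vt|\ge\vt_*$. We claim that
\begin{equation}\label{eq:Lyapunov}
F(\vt_{j+1})-F(\vt_j)\le-\kappa(s_{j+1}-s_j)+CD(J_j)/\vt_*+C\varrho\vt_*^2 .
\end{equation}
If $|\vt_j|,|\vt_{j+1}|\ge\vt_*$, this follows from \eqref{eq:bad}.
If $b$ vanishes at $p_j$ or $p_{j+1}$, then $D(J_j)\ge c\vt_*^2$, and it follows from $|F|\le\vt_*$.
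In the remaining case Lemma~\ref{lem:rulings} applies on $J_j$.
Both rulings satisfy the geodesic equation
\[
Y''=-\kappa h-2\kappa Y'^2/h=-\kappa+O(\vt_*^2).
\]
For their difference $u$, interpolation and \eqref{eq:flux} give
\[
\sup_{J_j}|u'|\le\frac C{\varrho^2}\min_c\int_{J_j}|u-c|+C\varrho\sup_{J_j}|u''|\le CD(J_j)/\vt_*+C\varrho\vt_*^2 .
\]
So $\vt_{j+1}-\vt_j=-\kappa(s_{j+1}-s_j)+O(D(J_j)/\vt_*+\varrho\vt_*^2)$.
This is \eqref{eq:Lyapunov} if $|\vt_j|,|\vt_{j+1}|\le\vt_*/2$. Otherwise use the Lipschitz bound on $F$ and \eqref{eq:bad}.

Summing \eqref{eq:Lyapunov} gives $\kappa L/4\le C\vt_*+CD/\vt_*$. Hence $D\ge cw^{1/3}$.

It remains to prove the statements on $E_{t,w}$. Let $t\le w^2$.
The field with $l=-\kappa n_*z_2h$, $m=0$, $n=n_*$ satisfies $b-\II=O(w)$ and $\F[b]=O(w)$.
With $f,R$ from Lemma~\ref{lem:Bonnet}, the configuration $f+z_3Re_3$ has energy at most $C(w^6+t^2w^2)\le Cw^6$.

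For the lower bound we transfer the argument of \cite[\S5.4.1]{MM25} to three dimensions.
If the bound fails, there is a sequence with $E_{t,w}(y)\le\e^2$ and $t^2\le\e\ll\min\{w^3,t\sqrt w\}$.
In the notation of \S\ref{sec:setting}, $\|\w-\w^*\|_2=o(\sqrt w)$, so $\det b=n_*b_{11}+o_{L^1}(w)$.
By \eqref{eq:Gauss}, $\det b/h$ is $O(\e/w^2)=o(w)$ against test functions on $S$. Hence $b_{11}/(wh)\to0$ in distributions.
But $\F^2=0$ gives
\[
\pl_{x_2}\frac{b_{11}}{wh}=\pl_{x_1}\frac{b_{21}}h-\varpi_1b_{22}+\varpi_2b_{12}\to-\kappa n_*\ne0,
\]
a contradiction. \qed

\subsubsection{The straight midline}

Now $\kappa=0$, $n_*=z_1$, and rulings are straight lines.
Suppose that $D\le\epsilon\sqrt w$ for a small $\epsilon>0$; the constants below do not depend on $\epsilon$.
We show that a small slope in the bulk propagates to $z_1\sim w^{1/4}$, where it contradicts \eqref{eq:flux}.

For $j\ge j_0=200$ let $x_j=(j\sqrt w)^{1/2}$, $I_j=[x_j,x_{j+1})$ and $J_j=I_j\cup I_{j+1}$.
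The length $\varrho_j$ of $J_j$ lies between $\sqrt w/(2x_j)$ and $\sqrt w/x_j$.
Choose $j_1$ with $x_{j_1}\in(L/4,L/2)$ and $D(I_{j_1})/|I_{j_1}|\le C\epsilon\sqrt w$.
For $j_0\le j\le j_1$ choose $p_j$ and $s_j$ as in \eqref{eq:pj}.
Then $|b-\II|(p_j)\le C\epsilon x_j$, so $n(p_j)\ge x_j/2$, and the ruling through $p_j$ lies on the graph of an affine function $Y_j$.
Moreover $|Y'_{j_1}|\le C\epsilon\sqrt w$. Define $U_j=(z_1Y_j)'/z_1^2$. Then
\begin{equation}\label{eq:U}
U_j'=-2Y_j/z_1^3,\qquad Y_j'=z_1U_j-Y_j/z_1 .
\end{equation}
We prove by downward induction that, for a suitable constant $C_1$,
\begin{equation}\label{eq:induction}
|U_j(s_j)|\le C_1\epsilon\sqrt w+\frac w{2s_j^2}+C_1\sum_{i=j}^{j_1-1}D(J_i).
\end{equation}
This holds for $j=j_1$. Assume it for $j+1$. The sum is at most $2\epsilon\sqrt w$, so by \eqref{eq:U}
\[
\varrho_j|Y'_{j+1}|\le(6C_1\epsilon+1/j)\,w\le w/100
\]
if $\epsilon$ is small. Thus Lemma~\ref{lem:rulings} applies on $J_j$.
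The function $u=z_1(Y_j-Y_{j+1})$ is a polynomial of degree at most two, so \eqref{eq:flux} gives
$|u'|\le CwD(J_j)/\varrho_j^2\le Cx_j^2D(J_j)$ on $J_j$.
That is, $|U_j-U_{j+1}|\le CD(J_j)$ on $J_j$, with $C$ independent of $C_1$.
Since $|Y_{j+1}|\le w/2$ on $J_j$, \eqref{eq:U} also gives
\[
|U_{j+1}(s_j)-U_{j+1}(s_{j+1})|\le\frac w2\big(s_j^{-2}-s_{j+1}^{-2}\big).
\]
These two estimates prove \eqref{eq:induction}.

In particular, $Y_{j_0+1}$ satisfies the slope hypothesis of Lemma~\ref{lem:rulings} on $J_{j_0}$. Note that $\varrho_{j_0}$ and $x_{j_0}$ are fixed multiples of $w^{1/4}$.
The points of $\Sigma(J_{j_0})$ at vertical distance at least $w/400$ from this ruling fill at least three quarters of $\Sigma(J_{j_0})$.
If $b$ vanishes at all of them, then $D\ge c\,x_{j_0}\varrho_{j_0}\ge c\sqrt w$.
Otherwise apply Lemma~\ref{lem:rulings} to the ruling $Y$ through one of them.
The polynomial $u=z_1(Y-Y_{j_0+1})$ has degree at most two, vanishes at $0$, and satisfies $|u|\ge cwx_{j_0}$ at some point of $J_{j_0}$.
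By scaling and the equivalence of norms on such polynomials, $\min_c\int_{J_{j_0}}|u-c|\ge cwx_{j_0}^2$.
So \eqref{eq:flux} again gives $D\ge c\sqrt w$.
For small $\epsilon$ this is a contradiction, and Theorem~\ref{thm:examples} is proved. \qed

\end{document}
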